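\documentclass[10pt]{amsart}
\usepackage{amsthm, amsfonts, amssymb, amsmath}
\usepackage{lmodern}
\usepackage[margin=3.2cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\e}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}
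\title{Flat structures on surface bundles with periodic monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is not known whether every surface bundle over a closed surface is flat. We answer this question for bundles over a base of genus at least three whose monodromy has finite order along every non-separating simple closed curve: they are all smoothly flat. More generally, a single non-separating curve with reducible periodic monodromy gives a topological flat structure, and a second, independent periodic curve gives a smooth one. The construction uses geodesic laminations. It misses only the case in which all the monodromies along such curves are irreducible, and we show that the monodromy group is then finite, using Shafarevich morphisms and a theorem of Keel on the universal stable curve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

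This article is about the flatness problem for surface bundles over surfaces, in the case where the monodromy has torsion. Let \(F\) and \(B\) be closed oriented surfaces of genus \(g\ge 2\) and \(h\). An oriented \(F\)-bundle over \(B\) is determined by its monodromy
\[ \rho\colon \pi_1(B)\to \Mod(F).\]
It is \emph{flat} if \(\rho\) lifts to the group \(\Diff(F)\) of \(C^\infty\) diffeomorphisms, and \emph{topologically flat} if \(\rho\) lifts to \(\Homeo(F)\). The problem asks whether every such bundle is flat. It arises from work of Kotschick and Morita \cite{KM} and is posed by Bestvina, Church and Souto \cite{BCS}. The survey \cite{MT} records it as open.

We prove that \emph{if \(h\ge 3\), and the monodromy along every non-separating simple closed curve has finite order, then the bundle is flat} (Theorem \ref{theorem:all_periodic}).

Most of the time, far less is needed. Suppose that \(h\ge 3\) and that the monodromy along \emph{one} non-separating simple closed curve \(\alpha\) is periodic and reducible. This includes every class of order at most \(2g\). We show that the bundle is then topologically flat. It is smoothly flat if the monodromy is also periodic along a second curve \(\alpha'\), disjoint from \(\alpha\), such that \(\alpha\cup\alpha'\) does not separate (Theorem \ref{theorem:criterion}). Nothing is assumed about the rest of the monodromy.

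Here is the background. Morita \cite{Mor} found non-flat surface bundles over bases of higher dimension, and Markovic \cite{Mar} showed that the whole mapping class group does not lift even to \(\Homeo(F)\). Over a surface there are obstructions if one asks for a given section to be parallel \cite{BCS, Bay}, but none is known otherwise. The closest positive result is that of Kotschick and Morita \cite{KM}: every bundle becomes flat after one adds enough handles, with trivial monodromy, to its base. They lift the generators of \(\pi_1(B)\) arbitrarily and write the error in the surface relation as a product of commutators. This gives no bound on the number of handles, since commutator length is unbounded on the identity component of \(\Diff(F)\) \cite{BHW}. To work over the given base, one has to control the error.

We do this as follows. Write the surface relation as \(bab^{-1}=wa\), where \(a\) represents \(\alpha\) and \(w\) is a product of commutators. Lift \(a\) to an isometry \(x\), and choose a geodesic lamination invariant under \(x\). Every generator occurs twice in \(w\), and a homeomorphism in a given isotopy class can be made to match any \emph{two} geodesic laminations. So the lift \(y\) of \(wa\) can be made to preserve a lamination as well. An averaging argument then shows that \(y\) has conjugates arbitrarily close to \(x\), and we take the conjugating map as the lift of \(b\). The remaining error is \(C^0\)-small, and a second handle absorbs it. Preparing that handle disturbs the laminations slightly, and a third handle puts them back.

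An irreducible periodic class preserves no lamination, so this method needs at least one reducible curve. Surface groups do have infinite quotients in which all simple loops have finite order \cite{KS}, so the other case cannot be dismissed on general grounds. We prove that if \(h\ge 3\) and every non-separating simple closed curve has irreducible periodic monodromy, then \(\rho\) has finite image (Theorem \ref{theorem:triangular}). Otherwise \(\rho\) would extend virtually to the mapping class group of the pointed base. This would give a contraction of the universal stable curve, which Keel \cite{Keel} has shown cannot exist in characteristic zero. Shafarevich morphisms were applied to moduli of curves in a similar spirit by Eyssidieux and Funar \cite{EF}, and Keel's obstruction is also used in \cite{And}.

We do not solve the flatness problem in general. Our results say nothing about bases of genus two, or about bundles whose monodromy has infinite order along every non-separating simple closed curve.

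\section{Commutators which carry one lamination to another}

\subsection{Conventions and standard tools}

All homeomorphisms preserve orientation, and closeness means uniform closeness unless we say otherwise. We put \([u,v]=uvu^{-1}v^{-1}\). We say that \(w\) is a \emph{commutator in the classes of \((u,v)\)} if \(w=[u',v']\), with \(u'\) isotopic to \(u\) and \(v'\) isotopic to \(v\). It is a \emph{smooth} one if \(u'\) and \(v'\) can be taken to be diffeomorphisms. Both properties are invariant under conjugation by diffeomorphisms isotopic to the identity.

We use the following facts.
\begin{itemize}
\item[a)] A homeomorphism of \(F\) can be approximated by diffeomorphisms, relative to any closed set near which it is already a diffeomorphism \cite{Mun}.
\item[b)] Fix a finite open cover of \(F\), in any order. Every homeomorphism close enough to the identity is a product of homeomorphisms close to the identity and compactly supported in the successive members of the cover \cite{EK}. If one applies a) to each factor as it is split off, one gets the same statement for diffeomorphisms.
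\item[c)] The group of compactly supported diffeomorphisms of the open disc is contractible \cite{Sm}, and each of its elements is a product of two commutators \cite{BIP}.
\end{itemize}

Until Section \ref{section:triangular}, a \emph{lamination} is a minimal geodesic lamination whose complementary regions, or \emph{gaps}, are ideal polygons. It has a realization in every hyperbolic metric, and \(\Mod(F)\) acts on the set of laminations. Two distinct laminations have no common or asymptotic leaves, and they cross at angles bounded away from zero. See \cite{CB, CEG}.

\subsection{Matching two laminations}

The next construction is that of Casson and Bleiler \cite[Lemma 6.1]{CB}, who carry it out for the two laminations of a pseudo-Anosov class.

\begin{lemma}
\label{lemma:matching}
Let \(X,X'\) be hyperbolic metrics on \(F\), let \(\lambda,\mu\) be laminations, and let \(U\in \Mod(F)\). Then \(U\) is represented by a homeomorphism which maps the \(X\)-realizations of \(\lambda\) and \(\mu\) onto the \(X'\)-realizations of \(U\lambda\) and \(U\mu\).
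\end{lemma}

\begin{proof}
We may assume \(\lambda\ne\mu\). Work in the universal cover. A lift of \(U\) gives a homeomorphism of the circle at infinity, and hence a bijection on leaves. This bijection preserves crossings, and the order in which a leaf of one lamination meets the leaves of the other. It therefore defines a continuous bijection between the sets of crossing points. Extend it affinely over the intervals that the crossing points leave on each leaf. The extension is continuous on \(\lambda\cup\mu\), because crossing points and angles vary continuously.

The components of the complement of \(\lambda\cup \mu\) are compact convex polygons, with sides alternately in \(\lambda\) and \(\mu\). They correspond bijectively to those on the other side. Extend over each by coning from the barycentre of its vertices. Up to deck transformations, all but finitely many are quadrilaterals. So a bounded sequence of distinct polygons subconverges to a point, or to a segment in one lamination whose interior misses the other. The same holds for the image polygons, and the conical maps converge to the affine map between the limits. Hence the extension is continuous. It is an equivariant bijection, so it descends to the required homeomorphism.
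\end{proof}

Given \(U,V\in \Mod(F)\) and a lamination \(\lambda_0\), put
\[ \lambda_1=V^{-1}\lambda_0,\quad \lambda_2=U^{-1}\lambda_1,\quad \lambda_3=V\lambda_2,\quad \lambda_4=U\lambda_3=[U,V]\lambda_0.\]
Then
\begin{equation}
\label{equation:pairs}
V(\lambda_1,\lambda_2)=(\lambda_0,\lambda_3),\qquad U(\lambda_2,\lambda_3)=(\lambda_1,\lambda_4).
\end{equation}
From now on, laminations are realized in a fixed metric \(X\).

\begin{corollary}
\label{corollary:tracking}
There are homeomorphisms \(u,v\) representing \(U,V\) with \([u,v]\lambda_0=\lambda_4\). If \(U\) is periodic, we can take \(u\) of finite order.
\end{corollary}

\begin{proof}
For the first statement, apply Lemma \ref{lemma:matching} to the two equations \eqref{equation:pairs}. For the second, do this in a metric \(X'\) in which \(U\) is represented by an isometry, and take that isometry for \(u\). Then conjugate \(u\) and \(v\) by a homeomorphism, isotopic to the identity, which takes the \(X'\)-realizations of \(\lambda_0\) and \(\lambda_4\) to their \(X\)-realizations.
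\end{proof}

\subsection{Correcting small displacements}

\begin{lemma}
\label{lemma:moving}
Let \(\lambda,\mu,\nu\) be laminations.
\begin{itemize}
\item[a)] Suppose \(\lambda\neq\mu\), and let \(\psi\) be the time-one map of a sufficiently \(C^1\)-small smooth vector field. Then some homeomorphism isotopic to the identity preserves \(\lambda\) and maps \(\mu\) onto \(\psi\mu\).
\item[b)] Suppose \(\lambda\ne\nu\). Then there are arbitrarily \(C^1\)-small smooth vector fields whose time-one maps satisfy \(\psi\mu\cap\lambda\cap\nu=\emptyset\).
\end{itemize}
\end{lemma}

\begin{proof}
a) Let \(\xi\) be the vector field and \(\psi_t\) its flow. Then \(\psi_t\mu\) is transverse to \(\lambda\) for \(0\le t\le 1\). The tangent line field of a geodesic lamination is Lipschitz \cite{CEG}, so it extends to a Lipschitz line field on a neighbourhood.

We look for a time-dependent Lipschitz vector field \(\eta_t\) such that \(\eta_t\) is tangent to \(\lambda\) along \(\lambda\), and \(\eta_t-\xi\) is tangent to \(\psi_t\mu\) along \(\psi_t\mu\). Near a point of \(\lambda\cap\psi_t\mu\), take the \(\lambda\)-component of \(\xi\) in the splitting given by the two line fields. Near the other points of \(\lambda\) take zero, and elsewhere take \(\xi\). The conditions are convex, so these choices can be patched by a partition of unity on \(F\times[0,1]\). By uniqueness of integral curves, the flow \(\theta_t\) of \(\eta_t\) preserves \(\lambda\), and \(\psi_t^{-1}\theta_t\) preserves \(\mu\). Take \(\theta_1\).

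b) Birman and Series \cite{BS} show that a lamination is covered by polynomially many, in \(\log(1/r)\), strips of width \(r\) and bounded length. So as \(r\to 0\), the set \(\mu\) is covered by \(r^{-1-o(1)}\) discs of radius \(r\), and \(\lambda\cap\nu\) by \(r^{-o(1)}\) such discs. Let \(\xi\) range over a small ball in a finite-dimensional space of vector fields that spans every tangent plane. The set of \(\xi\) for which \(\psi\) makes one given disc meet another has measure \(O(r^2)\). Hence almost every \(\xi\) works.
\end{proof}

\begin{proposition}
\label{proposition:correcting}
Suppose that neither \(U\) nor \(V\) fixes \(\lambda_0\). If \(e,e'\) are homeomorphisms close enough to the identity, then there are representatives \(u',v'\) of \(U,V\) with
\[ [u',v'](e\lambda_0)=e'\lambda_4.\]
\end{proposition}

\begin{proof}
We first reposition the \(\lambda_j\) so that they have no common point. By hypothesis \(\lambda_0\ne\lambda_1\). By \eqref{equation:pairs},
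\[ \lambda_1=\lambda_2\iff\lambda_0=\lambda_3,\qquad \lambda_2=\lambda_3\iff\lambda_1=\lambda_4.\]
Let \(Y=\{j\in\{1,2,3\} : \lambda_j=\lambda_2\}\). If \(1\in Y\), then \(\lambda_3=\lambda_0\), so \(3\notin Y\) and \(\lambda_4=U\lambda_0\neq\lambda_0\). Thus there are always two distinct laminations with indices outside \(Y\): they are \(\lambda_0,\lambda_4\) if \(1\in Y\), and \(\lambda_0,\lambda_1\) otherwise. Also, if one of the four pairs in \eqref{equation:pairs} has exactly one index in \(Y\), then its two members are distinct.

By Lemma \ref{lemma:moving} b), choose \(\psi\) so that \(\psi\lambda_2\) misses the intersection of those two laminations. Put \(L_j=\psi\lambda_j\) for \(j\in Y\), and \(L_j=\lambda_j\) otherwise. Then \(\bigcap_j L_j=\emptyset\). By Lemma \ref{lemma:moving} a), each pair in \eqref{equation:pairs} is carried to the corresponding pair of \(L_j\) by a homeomorphism isotopic to the identity. So Lemma \ref{lemma:matching} gives representatives \(u,v\) with
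\[ v(L_1,L_2)=(L_0,L_3),\qquad u(L_2,L_3)=(L_1,L_4).\]

After conjugating by \(e\), we may assume that \(e\) is the identity. Fragment \(e'=k_0k_3k_2k_1k_4\), with \(k_j\) supported in \(F\setminus L_j\). Put
\[ v'=k_0\,v\,(k_0k_3k_2)^{-1},\qquad u'=(k_0k_3k_2k_1)\,u\,(k_0k_3)^{-1}.\]
Applying \(v'^{-1},u'^{-1},v',u'\) in turn to \(L_0=\lambda_0\) gives
\[ k_0k_3k_2L_1,\qquad k_0k_3L_2,\qquad k_0L_3,\qquad k_0k_3k_2k_1L_4=e'\lambda_4. \qedhere\]
\end{proof}

\section{Absorbing small errors in a handle}

The result of this section says that any pair of homeomorphisms can be perturbed to a pair near which the commutator map is onto.

\begin{proposition}
\label{proposition:absorbing}
Let \(u_0,v_0\in\Homeo(F)\). There are diffeomorphisms \(u,v\) arbitrarily close to \(u_0,v_0\) such that, for every homeomorphism \(d\) close enough to the identity,
\[ u\,d\,v\,u^{-1}v^{-1}\]
is a commutator in the classes of \((u,v)\). If \(u_0\) has finite order, then \(u,v\) can be chosen so that this is a smooth commutator for every diffeomorphism \(d\) close enough to the identity.
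\end{proposition}

We call the two statements the \emph{topological case} and the \emph{smooth case}. In the smooth case, all maps called \(v\), \(d\) or \(e\) below are diffeomorphisms, and all commutators are smooth.

\subsection{Errors supported near finitely many points}

\begin{lemma}
\label{lemma:points}
Let \(p_1,\dots,p_N\in F\). There are diffeomorphisms \(u,v_1\) arbitrarily close to \(u_0,v_0\), distinct points \(r_i\) arbitrarily close to the \(p_i\), and a finite \(v_1\)-invariant set \(H\), disjoint from \(uH\) and from the \(r_i\), with the following property.

For every neighbourhood \(\mathcal N\) of \(H\) there is a neighbourhood \(Q\) of \(\{r_1,\dots,r_N\}\) such that \(u\,v\,e\,u^{-1}v^{-1}\) is a commutator in the classes of \((u,v)\), whenever \(v^{-1}=v_1^{-1}\) on \(\mathcal N\) and \(e\) is supported in \(Q\).

Moreover there is a finite set \(Z\) such that this property survives \(C^1\)-small perturbations of \(u\) supported away from \(Z\).
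\end{lemma}

\begin{proof}
In the topological case we take \(H=Z=\emptyset\) and use Mather's infinite product \cite{Mat}. Every orbit of \(u_0^{-1}\) eventually comes close to an earlier point of itself. So, by the usual \(C^0\) closing argument, we can choose \(u\) and the \(r_i\) so that the \(r_i\) are non-periodic, lie on distinct orbits, and are attracted under \(u^{-1}\) to hyperbolic periodic sinks of \(u^{-1}\). These conditions are \(C^1\)-open. Let \(Q\) be a union of small discs about the \(r_i\). The sets \(u^{-n}Q\), \(n\ge 0\), are disjoint, and the diameters of their components tend to zero. Hence \(k=\prod_{n\ge0}u^{-n}eu^n\) is a homeomorphism isotopic to the identity. It satisfies \(eu^{-1}=ku^{-1}k^{-1}\), so \(uveu^{-1}v^{-1}=[u,vk]\).

In the smooth case, fix a small \(\eta>0\). As \(u_0\) has finite order and \(F\) is connected, any two points are joined by an \(\eta\)-pseudo-orbit of \(u_0\) of length at least two. As \(F\) is compact, \(v_0\) has closed \(\eta\)-pseudo-orbits of arbitrarily large length. Using these, we build a finite connected graph \(\Theta\), with directed edges labelled \(u\) or \(v\), out of the following pieces:
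\begin{itemize}
\item two long disjoint \(v\)-cycles;
\item for each of them, a \(u\)-cycle meeting it in a single vertex;
\item a \(u\)-path from the first \(v\)-cycle to the second;
\item for each \(i\), a \(u\)-path from a vertex \(r_i\), placed at \(p_i\), to the first \(v\)-cycle.
\end{itemize}
The \(u\)-cycles and \(u\)-paths are pairwise disjoint, and they meet the \(v\)-cycles only as stated. Move the vertices slightly so that they become distinct points of \(F\).

A bijection between finite subsets of a surface which moves points very little extends to a diffeomorphism close to the identity. So there are diffeomorphisms \(u,v_1\), close to \(u_0,v_0\), for which each edge of \(\Theta\) joins a point to its image. By a further local change, we can choose charts at the vertices in which these maps are the identity along every edge. Let \(H\) be the set of vertices of the \(v\)-cycles, and let \(Z\) be the set of all vertices. A generic change of \(u\), which keeps it fixed near the initial points of the \(u\)-edges, ensures that \(H\cap uH=\emptyset\).

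Given \(\mathcal N\), choose a small disc \(D\) in the common chart, so that its copies at the vertices are disjoint and those at \(H\) lie in \(\mathcal N\). Let \(Q\) be the union of the open discs at the \(r_i\).

Let \(T\) be the one-holed torus obtained by thickening a wedge of two circles, and let \(E\to T\) be the flat bundle with holonomies \(u\) and \(v\). The holonomy along \(\partial T\) spells out \([u,v]\), and consecutive letters are separated by arcs in the boundary of the vertex disc. The graph \(\Theta\) lies in a leaf of \(E\), where it thickens to a compact surface \(\Sigma\). This surface has genus at least two, since it contains two disjoint pairs of curves that cross once. The discs give an embedding \(\Sigma\times D\subset E\) on which the connection is the product connection. We may arrange that it meets \(\partial E\) exactly in sets \(J_i\times D\), where \(J_i\subset\partial\Sigma\) is a short arc at \(r_i\) lying between the letters \(v\) and \(u^{-1}\).

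Let \(e_i\) be the restriction of \(e\) to the disc at \(r_i\). By fact c) and the bound on the genus, there is a flat connection on \(\Sigma\times D\) which has holonomy \(e_i\) along \(J_i\), and which is the product connection near the rest of \(\partial\Sigma\times D\) and near \(\Sigma\times\partial D\). Substitute it for the old connection. We obtain a flat connection on the same bundle \(E\), with boundary holonomy \(uveu^{-1}v^{-1}\). Its holonomies along the two circles are the diffeomorphisms we need.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Proposition \ref{proposition:absorbing}]
Take a fine smooth triangulation of \(F\). Apply Lemma \ref{lemma:points} to points \(p_i\) such that \(v_0p_i\) is interior to the \(i\)-th triangle. Then \(v_1r_i\) also lies in that triangle, and it is not in \(H\).

Move the \(1\)-skeleton slightly, and join each point of \(H\) to it by an arc inside its triangle, with the arcs disjoint. This gives a graph \(G\supset H\). We can arrange that \(G\) avoids the finite set
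\[ \bigl(Z\cup uZ\cup u^{-1}H\cup\{v_1r_1,\dots,v_1r_N\}\bigr)\setminus H.\]
The components of \(F\setminus G\) are small open discs, and each contains one of the points \(v_1r_i\). Since \(H\cap uH=\emptyset\), the set \(G\cap u^{-1}G\) misses \(Z\). So, by a generic perturbation of \(u\) supported away from \(Z\), we may assume that \(G\cap u^{-1}G\) is finite and disjoint from \(u^{-2}G\). Its image under \(u\) misses \(H\), because \(G\) misses \(u^{-1}H\).

Choose an open neighbourhood \(O\) of \(G\cap u^{-1}G\) such that \(u\overline O\) misses \(H\) and \(u^2\overline O\) misses \(G\). Choose open sets \(W\Subset W'\Subset F\setminus G\) so large that
\[ u^2O\subset W,\qquad F=O\cup u^{-1}W\cup W.\]
Let \(W''\subset F\setminus G\) be a union of closed discs, one in each component, whose interior contains \(\overline{W'}\) and the points \(v_1r_i\). Let \(\mathcal N\) be a neighbourhood of \(H\) disjoint from \(W''\cup uO\), and let \(Q\) be given by Lemma \ref{lemma:points}. Choose a diffeomorphism \(\varphi\), supported in \(W''\), with \(\varphi(W')\subset v_1Q\). Put \(v=\varphi^{-1}v_1\). Then \(v\) is close to \(v_0\), since the triangulation is fine. Also \(v^{-1}W'\subset Q\), and \(v^{-1}=v_1^{-1}\) on \(\mathcal N\).

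Now let \(d\) be close to the identity. Fragment it as \(d=d_3d_2d_1\), with supports in \(O\), \(u^{-1}W\) and \(W\) respectively, and put
\[ e_3=ud_3u^{-1},\qquad e_2=u\,d_2e_3\,u^{-1},\qquad m=e_3e_2,\qquad d'=e_3^{-1}d_1e_3e_2.\]
A direct computation gives \(ud=m\,ud'\,m^{-1}\). The map \(e_3\) is supported in \(uO\), and \(e_2\) is supported in \(W\). Hence \(m\) is the identity on \(\mathcal N\). If \(d\) is close enough to the identity, then \(m\) maps the support of \(d'\) into \(W'\). Put \(v'=m^{-1}v\) and \(e=v'^{-1}d'v'\). Then \(v'^{-1}=v_1^{-1}\) on \(\mathcal N\), the map \(e\) is supported in \(Q\), and
\[ u\,d\,v\,u^{-1}v^{-1}=m\,\bigl(u\,v'\,e\,u^{-1}v'^{-1}\bigr)\,m^{-1}.\]
Lemma \ref{lemma:points} applies to the expression in brackets. Conjugation by \(m\) does not change isotopy classes, so we are done.
\end{proof}

\section{Periodic classes with an invariant lamination}

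\subsection{Triangular classes}

A periodic class \(A\in\Mod(F)\) is represented by an isometry \(x\) of some hyperbolic metric.

\begin{definition}
We call \(A\) \emph{triangular} if \(F/\langle x\rangle\) is a sphere with three cone points.
\end{definition}

The triangular classes are exactly the irreducible periodic ones \cite{Gil}. By the Riemann--Hurwitz formula they have order at least \(2g+1\). A triangular class has a unique fixed point in Teichm\"uller space. Consequently its centralizer is finite. It also preserves no non-zero measured lamination, since earthquakes along such a lamination would give further fixed points.

\begin{lemma}
\label{lemma:invariant}
Let \(A\) be periodic and not triangular. Then there are two \(A\)-invariant laminations, neither of which has an \(A\)-invariant orientation, and whose stabilizers in \(\Mod(F)\) have finite intersection.
\end{lemma}

\begin{proof}
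Let \(S\) be the closed surface underlying \(F/\langle x\rangle\), and let \(S^\circ\) be the complement of the cone points. A cyclic cover cannot have exactly one branch point, so \(S^\circ\) is not a once-punctured torus. It is not a thrice-punctured sphere either. Hence it contains an essential separating curve that is not peripheral. So the pure mapping classes of \(S^\circ\) acting trivially on \(H^1(S;\R)\) form an infinite normal subgroup. Such a subgroup contains two independent pseudo-Anosov classes \cite{Iv}.

Suitable powers of these lift to independent pseudo-Anosov classes of \(F\). The lifts commute with \(A\) and act trivially on \(H^1(F;\R)^A=H^1(S;\R)\). Take their stable laminations. The stabilizer of each is virtually generated by the corresponding pseudo-Anosov class \cite{Iv}, so the two stabilizers have finite intersection. An \(A\)-invariant orientation would make the transverse measure into a non-zero class in \(H^1(F;\R)^A\). That class would be an eigenvector of the pseudo-Anosov class, with eigenvalue of modulus different from \(1\), which is impossible.
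\end{proof}

\subsection{Conjugating towards an isometry}

The first step of the next proof is the familiar averaging that conjugates a circle homeomorphism close to a rotation.

\begin{proposition}
\label{proposition:shrinking}
Let \(x\) be an isometry of \(F\), and let \(\lambda\) be an \(x\)-invariant lamination with no \(x\)-invariant orientation. Let \(y\) be a homeomorphism isotopic to \(x\) with \(y\lambda=\lambda\). Then there are homeomorphisms \(\varphi\), isotopic to the identity, such that \(\varphi y\varphi^{-1}\) is arbitrarily close to \(x\).
\end{proposition}

\begin{proof}
A homeomorphism isotopic to the identity has a lift to \(\Hyp^2\) that fixes the circle at infinity, and we measure displacements using that lift. If the homeomorphism preserves \(\lambda\), the lift preserves every leaf and every gap. This applies to \(f_n=x^{-n}y^n\).

\smallskip
\emph{Step 1: the displacements of the \(f_n\) on \(\lambda\) are uniformly bounded.}
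Let \(k\) be the order of \(x\), and let \(\hat\lambda\) be the space of unit vectors tangent to \(\lambda\). The signed displacement of \(y^k\) along the leaves is a continuous odd function \(\Delta\) on \(\hat\lambda\). The map induced by \(y\) on \(\hat\lambda\) preserves the sign of \(\Delta\), since \(y\) commutes with \(y^k\). Let \(M\subset\hat\lambda\) be a minimal set of the geodesic flow. Then \(\hat\lambda=M\cup(-M)\).

Suppose that \(\Delta\) is not identically zero but does not change sign on \(M\). Then \(M\ne -M\), so \(M\) is an orientation of \(\lambda\), and \(y\) preserves it. But \(x\) and \(y\) act in the same way on oriented leaves, so this contradicts the hypothesis. Hence either \(\Delta\) vanishes identically, or it takes both signs on \(M\) and on \(-M\). By minimality, there is \(R\) such that every leaf segment of length \(R\) contains a fixed point of the lift of \(y^k\). So all powers of \(y^k\) have displacement at most \(R\) on \(\lambda\), and the claim follows.

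\smallskip
\emph{Step 2: averaging along the leaves.}
For \(z\in\lambda\), let \(\varphi_N(z)\) be the barycentre of \(f_0z,\dots,f_{N-1}z\) in the lifted leaf through \(z\). This is an average of increasing maps on each leaf, so it is a homeomorphism of \(\lambda\). We have \(f_ny=xf_{n+1}\), and \(x\) commutes with barycentres. So by Step 1, \(x^{-1}\varphi_Ny\) and \(\varphi_N\) differ by \(O(1/N)\) along the leaves.

We extend \(\varphi_N\) over the gaps. Far out in a spike of a gap, use coordinates \((t,s)\), where \(t\) is the horocyclic height and \(s\in[0,1]\) is normalized length along horocycles. On the two sides, \(\varphi_N\) is given by increasing functions \(\phi_0(t)\) and \(\phi_1(t)\). Their difference tends to zero, by uniform continuity on \(\lambda\). Put
\[ \varphi_N(t,s)=\bigl((1-s)\phi_0(t)+s\phi_1(t),\,s\bigr),\]
and extend in any way over the remaining compact disc in each of the finitely many gaps. Deep in a spike, the displacement of a point is close to that of a nearby point of \(\lambda\). So the extension is a homeomorphism of \(F\), isotopic to the identity.

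Fix a small \(\e>0\). After replacing \(y\) by \(\varphi_Ny\varphi_N^{-1}\) for large \(N\), we may assume that \(f=x^{-1}y\) has displacement less than \(\e\) on \(\lambda\). It then has displacement less than \(\e\) outside some compact set \(K_0\subset F\setminus\lambda\).

\smallskip
\emph{Step 3: contracting the gaps.}
Choose a centre in each gap, equivariantly under \(x\). For \(z\) in a gap, let \(|z|\) be the distance from \(z\) to the centre, measured in the gap. Choose compact \(x\)-invariant sets \(K_1\subset K_2\subset\cdots\) in \(F\setminus\lambda\), star-shaped about the centres, as follows. The set \(K_1\) contains \(K_0\cup fK_0\) and a neighbourhood of the centres. The interior of \(K_{i+1}\) contains \(K_i\cup fK_i\cup f^{-1}K_i\). Since \(f\) has bounded displacement, we can do this so that \(|z|\le R_i\) on \(K_i\), where \(R_i\) is an increasing arithmetic progression with \(R_1>\e\).

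Let \(\chi_i\) be a continuous \(x\)-invariant function which equals \(1\) on \(K_i\), vanishes outside \(K_{i+1}\), and is non-increasing along rays from the centres. Since \(\sum 1/R_i=\infty\), there are finitely many numbers \(c_i\), with \(0\le c_i\le \e/R_{i+3}\), whose sum is \(1-\e/R_1\). Put \(\tau=1-\sum c_i\chi_i\). For a given \(z\), we have \(\chi_i(fz)\ne\chi_i(z)\) for at most three values of \(i\), and \(|fz|\le R_{i+3}\) for each of them. Hence
\[ |\tau(fz)-\tau(z)|\cdot|fz|\le 3\e.\]

Let \(\psi(z)\) be the point at distance \(\tau(z)|z|\) from the centre, on the segment from the centre to \(z\). Then \(\psi\) is a homeomorphism, compactly supported in the gaps, which commutes with \(x\). If \(z\in K_0\), then \(\psi z\) and \(\psi fz\) are both within \(\e\) of the centre. If \(z\notin K_0\), they are within \(\e+3\e\) of each other, because radial contraction by a constant factor is \(1\)-Lipschitz. So \(\psi y\psi^{-1}=x\,\psi f\psi^{-1}\) is within \(4\e\) of \(x\).
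\end{proof}

\section{Bundles with a periodic curve}

We can now prove the flatness criterion.

\begin{theorem}
\label{theorem:criterion}
Let \(B\) have genus \(h\ge 3\), and let \(\rho\colon\pi_1(B)\to\Mod(F)\) be a homomorphism. Suppose that the monodromy along some non-separating simple closed curve \(\alpha\) is periodic and not triangular.
\begin{itemize}
\item[a)] The homomorphism \(\rho\) lifts to \(\Homeo(F)\).
\item[b)] Suppose that the monodromy is also periodic along a simple closed curve \(\alpha'\), disjoint from \(\alpha\), with \(B\setminus(\alpha\cup\alpha')\) connected. Then \(\rho\) lifts to \(\Diff(F)\).
\end{itemize}
\end{theorem}

\begin{proof}
Choose a presentation
\[ \pi_1(B)=\langle a,b,a_2,b_2,\dots,a_h,b_h\mid bab^{-1}=c_h\cdots c_2\,a\rangle,\qquad c_i=[a_i,b_i],\]
in which \(a\) represents \(\alpha\) and, in case b), \(a_2\) represents \(\alpha'\). Fix a hyperbolic metric in which \(\rho(a)\) is represented by an isometry \(x\). Let \(\lambda\) be one of the two laminations of Lemma \ref{lemma:invariant} for \(\rho(a)\), and put
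\[ \Lambda=\rho(b)\lambda,\qquad \Lambda_2=x\Lambda,\qquad \Lambda_{i+1}=\rho(c_i)\Lambda_i.\]
The surface relation gives \(\Lambda_{h+1}=\Lambda\). Call the handle \(i\) \emph{active} for \(\lambda\) if \(\rho(a_i)\) and \(\rho(b_i)\) do not both fix \(\Lambda_i\).

\smallskip
\emph{The case of no active handle.}
Suppose that no handle is active for either choice of \(\lambda\). Then all the \(\Lambda_i\) equal \(\Lambda\). So the group generated by \(\rho(a)\) and the \(\rho(a_i),\rho(b_i)\) fixes \(\Lambda\) for both choices, and it is therefore finite. Realize it by isometries of a metric \(X_1\) \cite{Ker}. This lifts \(a\) and \(c_h\cdots c_2a\) to isometries \(x_1\) and \(y_1\). If \(\beta_0\) is a diffeomorphism representing \(\rho(b)\), then \(\beta_0x_1\beta_0^{-1}\) and \(y_1\) are isotopic, and they are isometries of \((\beta_0)_*X_1\) and \(X_1\). The harmonic map between these metrics homotopic to the identity is unique and is a diffeomorphism \cite{SY}, so it conjugates one isometry to the other. Composing it with \(\beta_0\) gives a lift of \(b\) that satisfies the relation.

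\smallskip
\emph{Choice of two handles.}
In the remaining case we choose \(\lambda\), an active handle \(r\), and another handle \(s\), such that \(\rho(a_s)\) is periodic in case b). In case a) this only needs \(h\ge 3\). In case b), if some handle \(r\ge 3\) is active for some \(\lambda\), take \(s=2\). If not, the \(\rho(a_i),\rho(b_i)\) with \(i\ge 3\) fix \(\Lambda_3\) for both choices of \(\lambda\). They then generate a finite group, and we take \(r=2\) and \(s=3\).

Replacing \((a_r,b_r)\) by \((a_rb_r,b_r)\) or \((a_r,b_ra_r)\) does not change \(c_r\). So we may assume that neither \(\rho(a_r)\) nor \(\rho(b_r)\) fixes \(\Lambda_r\).

\smallskip
\emph{Construction of the lifts.}
For \(i\ne r\), Corollary \ref{corollary:tracking} gives lifts \(u_i,v_i\) of \(a_i,b_i\) with \([u_i,v_i]\Lambda_i=\Lambda_{i+1}\). In case b) we take \(u_s\) of finite order. Now replace \((u_s,v_s)\) by a nearby pair \((u,v)\) as in Proposition \ref{proposition:absorbing}. The lifts of \(c_{r-1}\cdots c_2a\) and of \((c_h\cdots c_{r+1})^{-1}\) then send \(\Lambda\) to \(e\Lambda_r\) and \(e'\Lambda_{r+1}\), where \(e\) and \(e'\) are as close to the identity as we wish. By Proposition \ref{proposition:correcting}, we can choose \(u_r,v_r\) so that
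\[ y=[u_h,v_h]\cdots[u_2,v_2]\,x\]
preserves \(\Lambda\).

The class of \(y\) is \(\rho(bab^{-1})\). By Lemma \ref{lemma:matching}, some representative \(\beta_0\) of \(\rho(b)\) maps \(\lambda\) onto \(\Lambda\). Then \(\beta_0^{-1}y\beta_0\) is isotopic to \(x\) and preserves \(\lambda\). By Proposition \ref{proposition:shrinking}, there are representatives \(\beta\) of \(\rho(b)\) for which
\[ z=\beta^{-1}y\beta\]
is arbitrarily close to \(x\).

Write \(y=P\,[u,v]\,S\,x\), where \(P\) and \(S\) are the products of the commutators with indices greater and less than \(s\). Put
\[ S'=vu^{-1}v^{-1}S,\qquad d=S'\,xz^{-1}\,S'^{-1}.\]
Since \(S'\) does not depend on \(\beta\), we can choose \(\beta\) so that \(d\) is as close to the identity as Proposition \ref{proposition:absorbing} requires. In case b), we now replace \(\beta\) and the \(u_i,v_i\) with \(i\ne s\) by very close diffeomorphisms, and we redefine \(y\), \(z\) and \(d\) by the same formulas. These three maps are then diffeomorphisms, and \(d\) is still close enough to the identity.

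In both cases we get \(udvu^{-1}v^{-1}=[u',v']\), with \(u',v'\) in the classes of \(u,v\) and smooth in case b). Therefore
\[ \beta z\beta^{-1}=y=P\,uS'x=P\,u\,d\,S'z=P\,[u',v']\,S\,z.\]
This is the surface relation for the lift that sends \(a,b,a_s,b_s\) to \(z,\beta,u',v'\), and the other generators to the \(u_i,v_i\).
\end{proof}

\begin{example}
Let \(g\ge 3\). Choose a non-triangular periodic class for \(\rho(a)\), any periodic class for \(\rho(a_2)\), and any classes at all on as many further generators as one likes. Since \(\Mod(F)\) is perfect, these choices can be completed to a homomorphism of a closed surface group of genus at least three. Every such completion lifts to \(\Diff(F)\). In particular, the theorem applies to bundles whose monodromy group is all of \(\Mod(F)\).
\end{example}

\section{Triangular monodromy and the universal curve}
\label{section:triangular}

The main result of this section deals with the case that Theorem \ref{theorem:criterion} cannot reach.

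\begin{theorem}
\label{theorem:triangular}
Let \(h\ge 3\). If \(\rho\colon\pi_1(B)\to\Mod(F)\) sends every non-separating simple closed curve to a triangular class, then \(\rho\) has finite image.
\end{theorem}

Combining the two results gives the theorem announced in the introduction.

\begin{theorem}
\label{theorem:all_periodic}
Let \(B\) have genus at least three. An oriented \(F\)-bundle over \(B\) whose monodromy has finite order along every non-separating simple closed curve is smoothly flat.
\end{theorem}

\begin{proof}
If the monodromy along some such curve is not triangular, apply Theorem \ref{theorem:criterion} b). Otherwise the monodromy group is finite by Theorem \ref{theorem:triangular}, and it lifts by Kerckhoff's theorem \cite{Ker}.
\end{proof}

\subsection{A finiteness property of triangular classes}

In this subsection, geodesic laminations need not be minimal or filling.

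\begin{lemma}
\label{lemma:finite}
Let \(A\) be triangular. There are only finitely many \(C\in\Mod(F)\) such that \(A^jC\) has finite order for every \(j\in\Z\).
\end{lemma}

\begin{proof}
Use the metric in which \(A\) is an isometry. Suppose that \(C_n\) is a sequence of distinct such classes. After passing to a subsequence, there is a simple closed geodesic \(c_0\) such that the length of \(C_n^{-1}c_0\) tends to infinity. By the pigeonhole principle in the unit tangent bundle, we can pass to a further subsequence and find sets \(S_n\) of lifts of \(C_n^{-1}c_0\) to \(\Hyp^2\), with \(|S_n|\to\infty\), whose members converge uniformly to one geodesic \(\ell^+\). The members of \(S_n\) are disjoint and cross a common transversal, so they are nested.

A lift of \(C_n\) takes \(S_n\) to a nested family of lifts of \(c_0\). Distinct lifts of \(c_0\) are a definite distance apart, so the distance between the two outermost ones tends to infinity. Choose the lift of \(C_n\) so that the midpoint of their common perpendicular stays in a compact set. After passing to a subsequence, these perpendiculars converge to a complete geodesic \(\ell^-\). Any sequence of geodesics crossing the two outermost lifts also converges to \(\ell^-\). We conclude:
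\begin{itemize}
\item[(\(*\))] If simple closed geodesics \(\gamma_n\) have lifts converging to a geodesic that crosses \(\ell^+\), then the \(C_n\gamma_n\) have lifts converging to \(\ell^-\).
\end{itemize}
In particular, both \(\ell^+\) and \(\ell^-\) project to simple geodesics in \(F\).

We claim that, in \(F\), some \(A^j\ell^-\) crosses \(\ell^+\). Let \(\nu^\pm\) be a minimal sublamination of the closure of \(\ell^\pm\). If the claim fails, then no \(A^j\nu^-\) crosses \(\nu^+\). If \(\nu^+\) fills, every \(A^j\nu^-\) equals \(\nu^+\), so \(A\) preserves \(\nu^+\). If \(\nu^+\) does not fill, there is a simple closed geodesic that no \(A^j\nu^-\) crosses: either \(\nu^+\) itself, or a boundary curve of its supporting subsurface. The \(A^j\nu^-\) then fill a proper subsurface, whose boundary is an \(A\)-invariant multicurve. In both cases \(A\) preserves a non-zero measured lamination, which is impossible. This proves the claim.

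Fix such a \(j\), and let \(\gamma\) be any simple closed geodesic crossing \(\ell^+\). By (\(*\)) and induction on \(m\), for each \(m\ge 1\) the curves \((A^jC_n)^m\gamma\) have lifts converging to a lift of \(A^j\ell^-\). Take \(m\) divisible by the orders of all periodic classes. These curves are then all equal to \(\gamma\), so \(A^j\ell^-\) projects onto \(\gamma\). This is absurd, since there is more than one choice of \(\gamma\).
\end{proof}

\subsection{Extending the monodromy}

Let \(\rho\) be as in Theorem \ref{theorem:triangular}, and suppose for a contradiction that its image \(\Gamma\) is infinite. Since \(\Gamma\) contains a triangular class, it is irreducible. So it contains a pseudo-Anosov class \cite{Iv}. Let \(\Mod(B,*)\) be the mapping class group of the pointed base. It acts on \(\pi_1(B,*)\) and contains the inner automorphisms.

\begin{lemma}
\label{lemma:linear}
There are a torsion-free normal subgroup \(M\subset\Mod(B,*)\) of finite index and a semisimple representation \(\varrho\colon M\to\GL_n(\C)\) with infinite image, such that \(\varrho(m)=1\) in each of the following cases:
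\begin{itemize}
\item[a)] \(m\in M\) fixes an element of \(\pi_1(B,*)\) represented by a non-separating simple loop;
\item[b)] \(m\in M\) has a non-zero power which is a product of commuting Dehn twists and their inverses.
\end{itemize}
\end{lemma}

\begin{proof}
The group \(\pi_1(B,*)\) is generated by a non-separating simple loop \(a\) together with finitely many simple loops \(\gamma_i\) that cross it exactly once, at the base point. Each \(a^j\gamma_i\) is freely homotopic to a Dehn twist image of \(\gamma_i\), so it is simple and non-separating. For \(m\in\Mod(B,*)\), the homomorphism \(\rho\circ m\) satisfies the same hypothesis as \(\rho\). There are finitely many conjugacy classes of triangular elements. Once \(\rho(m(a))\) is given, Lemma \ref{lemma:finite} leaves finitely many possibilities for each \(\rho(m(\gamma_i))\). Hence the conjugacy class of \(\rho\) is fixed by a subgroup of finite index in \(\Mod(B,*)\).

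Let \(N\) be the normalizer of \(\Gamma\) in \(\Mod(F)\), and let \(Z_\Gamma\) be its centralizer, which is finite. The subgroup just found maps to \(N/Z_\Gamma\). A torsion-free subgroup of finite index in \(N\) embeds in \(N/Z_\Gamma\) with finite index. So on some subgroup \(M\) of finite index we get a homomorphism \(\tilde\rho\colon M\to\Mod(F)\), with torsion-free image, such that
\[ \rho(m(\gamma))=\tilde\rho(m)\,\rho(\gamma)\,\tilde\rho(m)^{-1}\qquad\text{for all }\gamma\in\pi_1(B,*).\]
On inner automorphisms, \(\tilde\rho\) agrees with \(\rho\) modulo \(Z_\Gamma\). Its image therefore contains a pseudo-Anosov class.

In case a), \(\tilde\rho(m)\) centralizes a triangular class. It then has finite order, so it is trivial. Every Dehn twist of \((B,*)\) fixes some non-separating simple loop based at \(*\). So the powers of twists that lie in \(M\) are killed by \(\tilde\rho\). In case b), it follows that \(\tilde\rho(m)\) has finite order, and again it is trivial.

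By Liu's theorem \cite{Liu}, some lift of a power of our pseudo-Anosov class to a finite cover \(F'\to F\) acts on \(H_1(F';\C)\) with spectral radius greater than one. We may take the cover to be characteristic. Among all lifts of mapping classes to \(F'\), those acting trivially on \(H_1(F';\Z/3)\) form a group that meets the deck group trivially. This group is therefore identified with a subgroup of finite index in \(\Mod(F)\), which acts on \(H_1(F';\C)\). Shrink \(M\) so that it is normal and torsion-free and is mapped by \(\tilde\rho\) into this subgroup. Let \(\varrho\) be the semisimplification of the resulting representation of \(M\). It has an eigenvalue off the unit circle, so its image is infinite.
\end{proof}

\subsection{Conclusion of the proof}

We need three results from algebraic geometry. Let \(\Mbar_{h,1}\) be the coarse moduli space of stable pointed curves. Let \(\psi\) be the class of the cotangent line at the marked point and \(\lambda\) the Hodge class. Let \(\delta_\irr\) be the class of the locus of curves with a non-separating node. For \(1\le i\le h-1\), let \(\delta_i\) be the class of the locus of curves with a separating node that has the marked point on a side of genus \(i\).

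\begin{itemize}
\item \emph{Shafarevich morphisms.} Let \(X\) be a normal complex projective variety with a semisimple complex representation of \(\pi_1(X)\). Then there is a morphism from \(X\) to a projective variety which contracts an irreducible subvariety exactly when the representation has finite image on the fundamental group of its normalization \cite{Ey, CCE}. See \cite{DY} for singular \(X\).
\item \emph{Divisor classes.} For \(k\ge 2\), the rational Picard group of \(\Mbar_{k,n}\) is equal to \(H^2(\Mbar_{k,n};\Q)\). It is spanned by \(\lambda\), the cotangent classes and the boundary classes. They are independent for \(k\ge 3\). For \(k=2\) there is one relation, which expresses \(10\lambda-\delta_\irr\) in terms of the other boundary classes \cite{AC}.
\item \emph{Keel's theorem.} Over \(\C\), for \(h\ge 3\), no positive multiple of \(\psi\) is generated by global sections on \(\Mbar_{h,1}\) \cite[Theorem 0.4 and \S3]{Keel}.
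\end{itemize}

\begin{proof}[Proof of Theorem \ref{theorem:triangular}]
Take \(M\) and \(\varrho\) from Lemma \ref{lemma:linear}. The quotient \(X^\circ\) of the Teichm\"uller space of \((B,*)\) by \(M\) is a smooth variety with fundamental group \(M\). Let \(p\colon X\to\Mbar_{h,1}\) be the normalization of \(\Mbar_{h,1}\) in its function field. This is a finite Galois cover. Since \(X\) is normal, each of its points has small neighbourhoods that meet \(X^\circ\) in connected sets. Every loop in such a set has a power which is a product of commuting Dehn twists and their inverses. By Lemma \ref{lemma:linear} b), the local system defined by \(\varrho\) extends over \(X\).

Let \(L\) be the pull-back of a very ample line bundle under its Shafarevich morphism. Then \(L\) is generated by global sections. It is not numerically trivial, because \(\varrho\) has infinite image.

Consider the map
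\[ \iota\colon\Mbar_{h-1,2}\to\Mbar_{h,1}\]
which joins the two marked points by a rational curve carrying the new marked point. Over the generic point of its image, the curves that have been pinched bound an annulus around \(*\), whose core is a non-separating simple loop. So on a dense open part of any component of \(p^{-1}(\operatorname{im}\iota)\), the monodromy comes from elements of \(M\) that fix or invert such a loop. By Lemma \ref{lemma:linear} a), it is finite. Hence all these components are contracted by the Shafarevich morphism.

Take the tensor product of the translates of \(L\) under the Galois group. Some power of it descends to a line bundle \(D\) on \(\Mbar_{h,1}\) that is generated by global sections. To see this, take the product of the translates of a section that does not vanish on a given fibre of \(p\). The bundle \(D\) is not numerically trivial, but \(\iota^*D\) is. Write
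\[ D=c\,\psi+c'\lambda+c_0\,\delta_\irr+\sum_{i=1}^{h-1}c_i\,\delta_i.\]
On \(\Mbar_{h-1,2}\) we have
\[ \iota^*\psi=0,\qquad \iota^*\lambda=\lambda,\qquad \iota^*\delta_\irr=-\psi_1-\psi_2+(\text{boundary classes}).\]
Also \(\iota^*\delta_i\) is the boundary class on which both marked points lie on a side of genus \(i-1\). These classes are distinct for distinct \(i\), and none of them is \(\delta_\irr\).

In the equation \(\iota^*D=0\), the coefficient of \(\psi_1\) gives \(c_0=0\). What remains involves neither \(\delta_\irr\) nor the cotangent classes. So, even when \(h-1=2\), we get \(c'=0\) and \(c_i=0\) for all \(i\). Thus \(D=c\psi\) in the rational Picard group. Here \(c\ne 0\), and \(c>0\) because \(D\) is nef and \(\psi\) has positive degree on the fibres over \(\Mbar_h\). A positive multiple of \(\psi\) is therefore generated by global sections. This contradicts Keel's theorem.
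\end{proof}

\begin{remark}
The hypothesis \(h\ge 3\) enters in two independent ways. Theorem \ref{theorem:criterion} uses three different handles, and Keel's example needs genus at least three. We do not know whether Theorems \ref{theorem:criterion}, \ref{theorem:triangular} and \ref{theorem:all_periodic} hold for \(h=2\).
\end{remark}

\end{document}
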